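\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\DHa}{DHam}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sign}{sign}
\newcommand{\f}{\overrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\smooth}{\mathcal C^\infty}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Orbits and controllability of mechanical Liouville equations\\ by four shears and three free flights}
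\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be $\R^d$ or $\T^d$. Kazandjian, Pozzoli, and Sigalotti proved that the closure of the orbit of a density in $L^r(T^*M)$, $1\le r<\infty$, under Hamiltonian diffeomorphisms consists of all its equimeasurable rearrangements. We give a short proof. One explicit map, made of four vertical shears and three free flights, sends any finite list of slightly shrunken mesh cubes onto any other list of the same length. All cubes move at once, and the formula is the same in every dimension.

The flights are forward in time and arbitrarily short. For this reason the same formula also yields the two small-time approximate controllability theorems of these authors, without Poisson brackets and without the Berger--Turaev density theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

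\subsection{The model}

Throughout, $M$ is $\R^d$ or $\T^d=\R^d/2\pi\Z^d$, with $d\ge1$, and $r\in[1,\infty)$. Densities are real-valued, and $\Vol$ is the Lebesgue measure on $T^*M=M\times\R^d$. A smooth function $H(q,p)$ has Hamiltonian vector field $\f H=(\nabla_pH,-\nabla_qH)$, with flow $e^{t\f H}$. The group $\DHa(T^*M)$ consists of the time-one maps of smooth time-dependent Hamiltonians with globally defined flow. Its elements preserve $\Vol$. Smooth functions, vector fields, and diffeomorphisms carry the topology of uniform convergence of all derivatives on compact sets. Products of maps denote compositions.

The control systems are given by mechanical Hamiltonians
\begin{equation}\label{eq:mech}
H_u(q,p)=\frac{|p|^2}{2}+V_0(q)+\sum_{j=1}^m u_jV_j(q),\qquad u\in\R^m,
\end{equation}
where $V_0,\dots,V_m$ are smooth and every $\f{H_u}$ is complete. If a control takes successively the values $u^1,\dots,u^k$ for times $t_1,\dots,t_k\ge0$, then the Liouville equation $\partial_t\rho=\f{H_{u(t)}}\rho$ sends $\rho_0$ to $\rho_0\circ\Phi$, where
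\[
\Phi=e^{t_1\f{H_{u^1}}}\cdots e^{t_k\f{H_{u^k}}}.
\]
Let $\cA_T$ be the set of these maps with $t_1+\dots+t_k\le T$. It is also the set of flow maps that the controlled Hamilton equations produce in time at most $T$.

\subsection{The closure of the orbits}

For $\rho_0\in L^r(T^*M)$ put
\begin{align*}
\cO(\rho_0)&=\{\rho_0\circ\Phi\mid\Phi\in\DHa(T^*M)\},\\
\cL(\rho_0)&=\{\rho_1\in L^r(T^*M)\mid \Vol(\{\mu<\rho_1<\nu\})=\Vol(\{\mu<\rho_0<\nu\})\text{ for all }\mu<\nu\}.
\end{align*}
Our main purpose is a simple proof of the following result of Kazandjian, Pozzoli, and Sigalotti.

\begin{theorem}[{\cite[Theorem 3]{KPS}}]\label{thm:orbit}
For every $\rho_0\in L^r(T^*M)$, the closure of $\cO(\rho_0)$ in $L^r(T^*M)$ is $\cL(\rho_0)$.
\end{theorem}

\subsection{Two controllable systems}

The same construction proves the two approximate controllability theorems of \cite{KPS}, which we now recall.

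\begin{definition}[Small-time approximate controllability]
The Hamilton equations of \eqref{eq:mech} are \emph{small-time approximately controllable in $\DHa(T^*M)$} if the closure of $\cA_T$ contains $\DHa(T^*M)$ for all $T>0$. The Liouville equation is \emph{small-time approximately controllable in $L^r(T^*M)$} if $\{\rho_0\circ\Phi\mid\Phi\in\cA_T\}$ is dense in $\ov{\cO(\rho_0)}$ for all $T>0$ and all $\rho_0\in L^r(T^*M)$.
\end{definition}

\subsubsection{The Euclidean system}

Let $V_0\in\smooth(\R^d)$ have a globally Lipschitz gradient, and let
\begin{equation}\label{eq:euclid}
H_u=\frac{|p|^2}{2}+V_0(q)+\sum_{j=1}^du_jq_j+u_{d+1}e^{-|q|^2/2}.
\end{equation}

\begin{theorem}[{\cite[Theorem 7 and Corollary 8]{KPS}}]\label{thm:euclid}
For \eqref{eq:euclid}, small-time approximate controllability holds both in $\DHa(T^*\R^d)$ and in $L^r(T^*\R^d)$.
\end{theorem}

\subsubsection{The periodic system}

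Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Put $k_j=e_j$ for $j<d$ and $k_d=e_1+\dots+e_d$. For $V_0\in\smooth(\T^d)$, let
\begin{equation}\label{eq:torus}
H_u=\frac{|p|^2}{2}+V_0(q)+\sum_{j=1}^d\bigl(u_{2j-1}\cos(k_j\cdot q)+u_{2j}\sin(k_j\cdot q)\bigr).
\end{equation}

\begin{theorem}[{\cite[Theorem 9]{KPS}}]\label{thm:torus}
For \eqref{eq:torus}, small-time approximate controllability holds in $L^r(T^*\T^d)$.
\end{theorem}

\subsection{Proof strategy}

We use two kinds of Hamiltonian diffeomorphisms: the \emph{vertical shears} and the \emph{free flights}
\[
S_f(q,p)=(q,p+\nabla f(q)),\quad f\in\smooth(M),\qquad\qquad F_t(q,p)=(q+tp,p),\quad t>0.
\]
They are the time-one maps of $-f(q)$ and of $t|p|^2/2$.

As in \cite{KPS}, Theorem~\ref{thm:orbit} is first reduced to sending one finite list of cubes onto another. A vertical shear cannot act separately on cubes that lie above the same part of $M$, so we focus each column of cubes with a lens. In the column over $a\in M$, adding $-x/\tau$ to the momentum at $a+x$ and then flying for time $\tau$ brings the point $(a+x,p)$ to the position $a+\tau p$. For small $\tau$ the images of the cubes therefore have \emph{disjoint projections on $M$}, and a single shear can give each of them its own velocity. The target cubes are separated in the same way, backwards in time. One more flight joins the two configurations. This is Lemma~\ref{lem:cubes}, and it is verified by four substitutions.

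The lemma replaces the sorting procedure of \cite{KPS}, which spreads the cubes into distinct rows, moves them to the correct columns, and then reorders each column step by step, with a separate argument for $d=1$.

It also removes the main difficulty in the control problems, namely that the drift cannot be run backwards. Once vertical shears are reachable, the map of Lemma~\ref{lem:cubes} costs only the time $2\tau+\tau^2$, and controllability of densities follows at once. On $\R^d$, the case of one cube is the quarter turn $(q,p)\mapsto(-p,q)$. With vertical shears, this turn gives the flow of every plane wave, and Fourier series then give every Hamiltonian flow.

\subsection{Related literature}

The substance of Theorem~\ref{thm:orbit} goes back to Katok's Basic Lemma \cite{Katok}, which is not restricted to flat phase spaces. Ostrover and Wagner \cite[Lemma 2.4]{OW} deduce from it that measure-preserving bijections of a closed connected symplectic manifold are limits in measure of Hamiltonian diffeomorphisms. We use neither result. Discretization by permutations of cubes is classical \cite{Lax}. The usual way to realize such a permutation is to factor it into transpositions and construct a local swap \cite{BG,FW,GR}. On $\T^2$, Banerjee and Kunde \cite{BK} realize permutations by products of horizontal and vertical slides. In Lemma~\ref{lem:cubes} there is no factorization into swaps, and the number of factors is seven for every permutation.

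That lemma has two precursors. One is ray optics, where a quadratic vertical shear is a thin lens, and where it is classical that a lens turns directions into positions in its focal plane. See \cite{SMS} for the synthesis of linear symplectic maps from lenses and free propagation, and \cite{AKP} for small-time control of quadratic Hamiltonians. The other is \cite[Section 8]{KPS}, where finitely many \emph{points} are steered by shears and flights. Our contribution is to move whole cubes of a prescribed size in this way.

The easy inclusion in Theorem~\ref{thm:orbit} and the majority rule in Lemma~\ref{lem:mesh} are taken from \cite{KPS}. Our proofs that vertical shears are reachable shorten those of \cite{KPS}. They rest on the same conjugation of the drift, which comes from quantum control \cite{DN,DP,BP}, and the generation of frequencies on the torus is a variant of that in \cite{DN}. Density of the group generated by horizontal and vertical shears is due to Turaev \cite{Turaev} and to Berger and Turaev \cite{BT}. We prove directly the Euclidean statement that we need. Fourier expansion and freezing of time are used as in \cite{BT}. The idea of splitting a Hamiltonian into functions of one linear form is known from Anders\'en--Lempert theory \cite{Forstneric} and from symplectic neural networks \cite{Tapley}.

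We do not revisit the exact controllability of finite ensembles in \cite[Section 8]{KPS}, or the question raised in that paper of controllability in $\DHa(T^*\T^d)$.

\medskip

Section~\ref{sec:orbit} contains the whole proof of Theorem~\ref{thm:orbit} and can be read alone. Section~\ref{sec:reach} reduces controllability of densities to reachability of vertical shears. Theorems~\ref{thm:euclid} and~\ref{thm:torus} are proved in Sections~\ref{sec:euclid} and~\ref{sec:torus}.

\section{Proof of Theorem~\ref{thm:orbit}}\label{sec:orbit}

\subsection{The inclusion $\ov{\cO(\rho_0)}\subset\cL(\rho_0)$}

Let $\rho_0\circ\phi_n\to\rho_1$ in $L^r$, with $\phi_n\in\DHa(T^*M)$. Along a subsequence the convergence holds almost everywhere. For an open interval $I$ we then have $\one_I(\rho_1)\le\liminf_n\one_I(\rho_0\circ\phi_n)$ almost everywhere, and Fatou's lemma gives $\Vol(\{\rho_1\in I\})\le\Vol(\{\rho_0\in I\})$. Since also $\rho_1\circ\phi_n^{-1}\to\rho_0$ in $L^r$, the opposite inequality holds too. \hfill$\square$

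\subsection{The inclusion $\cL(\rho_0)\subset\ov{\cO(\rho_0)}$}

\subsubsection{Reduction to two lists of cubes}

For $h=2\pi/2^j$, $j\ge1$, the \emph{cells} $h(k+[0,1)^{2d})$, $k\in\Z^{2d}$, form a partition of $T^*M$. Let $M_h$ be the set of their centers. We write $C(z,s)=z+[-s,s]^{2d}$.

\begin{lemma}\label{lem:mesh}
Let $\rho_1\in\cL(\rho_0)$ and $\e>0$. There are a mesh size $h$, a number $s\in(0,h/2)$, real numbers $c_1,\dots,c_N$ and, for each $i\in\{0,1\}$, distinct points $z_1^i,\dots,z_N^i\in M_h$ such that
\[
\sigma_i=\sum_{n=1}^Nc_n\one_{C(z_n^i,s)}\qquad\text{satisfies}\qquad\|\rho_i-\sigma_i\|_{L^r}<\e .
\]
\end{lemma}

\begin{proof}
\underline{First step:} The two measures $B\mapsto\Vol(\rho_i^{-1}(B))$ on $\R\setminus\{0\}$ are finite on compact sets and agree on open intervals, so they are equal. Let $\theta(t)=\sign(t)\min(L,\lfloor L|t|\rfloor/L)$. By dominated convergence, we can fix $L$ so large that $\|\rho_i-\theta\circ\rho_i\|_{L^r}<\e/2$ for $i=0,1$. Then
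\[
\theta\circ\rho_i=\sum_cc\,\one_{E_c^i},\qquad E^i_c=\{\theta\circ\rho_i=c\},\qquad \Vol(E_c^0)=\Vol(E_c^1)<\infty,
\]
where $c$ runs over the finitely many nonzero values of $\theta$.

\smallskip\noindent
\underline{Second step:} For a set $E$ of finite volume, let $E(h)$ be the union of the finitely many cells having more than half of their volume in $E$. Cell by cell, $E(h)$ minimizes $\Vol(E\triangle U)$ among all unions $U$ of cells of size $h$. As $E$ can be approximated in measure by finite unions of dyadic cubes, $\Vol(E\triangle E(h))\to0$ when $h\to0$.

For fixed $i$, the sets $E_c^i(h)$ are disjoint because the sets $E^i_c$ are. For each $c$, discard cells from the larger of $E_c^0(h)$ and $E_c^1(h)$ until both have the same number of cells, and call the resulting sets $U_c^0$ and $U_c^1$. The discarded volume $|\Vol(E_c^0(h))-\Vol(E_c^1(h))|$ tends to $0$. Hence $\|\rho_i-\sum_cc\one_{U_c^i}\|_{L^r}<\e$ for small $h$. Pair the cells of $U_c^0$ with those of $U_c^1$ in any way, and replace each cell by the concentric cube of radius $s$. The strict inequality persists for $s<h/2$ close to $h/2$.
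\end{proof}

\subsubsection{Moving all the cubes at once}

\begin{lemma}\label{lem:cubes}
Let $0<s<h/2$ and $Q=[-s,s]^d$. Let $(a_n,\alpha_n)_{n\le N}$ and $(b_n,\beta_n)_{n\le N}$ be two lists, each of $N$ distinct points of $M_h$. For every sufficiently small $\tau>0$ there are $f_0,f_1,f_2,f_3\in\smooth(M)$ such that
\begin{equation}\label{eq:Phi}
\Phi=S_{f_3}\,F_\tau\,S_{f_2}\,F_{\tau^2}\,S_{f_1}\,F_\tau\,S_{f_0}
\end{equation}
satisfies
\[
\Phi(a_n+x,\alpha_n+y)=(b_n-y,\beta_n+x)\qquad\text{for all }x,y\in Q\text{ and }n\le N.
\]
In particular, $\Phi$ maps $C((a_n,\alpha_n),s)$ onto $C((b_n,\beta_n),s)$ for every $n$.
\end{lemma}

\begin{proof}
\underline{First step:} Put $A_n=a_n+\tau\alpha_n$ and $B_n=b_n-\tau\beta_n$. For small $\tau$, the cubes
\[
A_n+\tau Q=a_n+\tau(\alpha_n+Q)
\]
are pairwise disjoint in $M$. Indeed, let $n\ne n'$. If $a_n\ne a_{n'}$, the two cubes shrink to different points as $\tau\to0$. If $a_n=a_{n'}$, then $\alpha_n\ne\alpha_{n'}$, so $\tau(\alpha_n+Q)$ and $\tau(\alpha_{n'}+Q)$ are disjoint, and both lie in $(-\pi,\pi)^d$ for small $\tau$. In the same way, the cubes $B_n+\tau Q$ are pairwise disjoint. Any two of the cubes $a_n+Q$ are equal or disjoint, and likewise for the cubes $b_n+Q$.

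Choose $v_n\in\R^d$ with $A_n+\tau^2v_n=B_n$ in $M$. For $x,y\in Q$, prescribe
\begin{equation}\label{eq:kicks}
\begin{aligned}
\nabla f_0(a_n+x)&=-x/\tau, &\qquad \nabla f_1(A_n+\tau y)&=v_n-\alpha_n-(1+1/\tau)y,\\
\nabla f_3(b_n-y)&=y/\tau, & \nabla f_2(B_n-\tau x)&=\beta_n-v_n+(1+1/\tau)x.
\end{aligned}
\end{equation}
On each cube the prescribed field is the gradient of a quadratic polynomial in the local coordinates. For $f_0$ and for $f_3$, equal cubes receive the same prescription. Each $f_j$ is thus prescribed on finitely many disjoint closed cubes, and we obtain it by multiplying these polynomials by cutoff functions and adding them.

\smallskip\noindent
\underline{Second step:} Substituting \eqref{eq:kicks}, we find
\begin{align*}
(a_n+x,\ \alpha_n+y)
&\xrightarrow{\ F_\tau S_{f_0}\ }\bigl(A_n+\tau y,\ \alpha_n+y-x/\tau\bigr)\\
&\xrightarrow{\,F_{\tau^2}S_{f_1}\,}\bigl(B_n-\tau x,\ v_n-(x+y)/\tau\bigr)\\
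&\xrightarrow{\ F_\tau S_{f_2}\ }\bigl(b_n-y,\ \beta_n+x-y/\tau\bigr)\\
&\xrightarrow{\ \ \,S_{f_3}\ \ \,}\bigl(b_n-y,\ \beta_n+x\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:orbit}]
Let $\rho_1\in\cL(\rho_0)$ and $\e>0$, and take $\sigma_0,\sigma_1$ from Lemma~\ref{lem:mesh}. For every small $\tau$, Lemma~\ref{lem:cubes} gives $\Phi\in\DHa(T^*M)$ of the form \eqref{eq:Phi} that maps each $C(z_n^1,s)$ onto $C(z_n^0,s)$. Then $\sigma_0\circ\Phi=\sigma_1$. Since $\Phi$ preserves volume,
\begin{equation}\label{eq:approx}
\|\rho_0\circ\Phi-\rho_1\|_{L^r}\le\|\rho_0-\sigma_0\|_{L^r}+\|\sigma_1-\rho_1\|_{L^r}<2\e .
\end{equation}
Hence $\rho_1\in\ov{\cO(\rho_0)}$.
\end{proof}

\begin{rem}
The cubes stay in a compact set during the seven flows in \eqref{eq:Phi}. Cutting off the Hamiltonians outside a neighborhood of that set shows that Theorem~\ref{thm:orbit} also holds for the group generated by compactly supported Hamiltonians.
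\end{rem}

\section{Some properties of the reachable maps}\label{sec:reach}

\subsection{Standard facts on flows}

Besides the continuity of composition in $\Diff(T^*M)$, we use three textbook facts. For the first two see, e.g., \cite[Chapters 2 and 8]{AS}.
\begin{itemize}
\item[(F1)] Let $X_t^n$ and $X_t$ be smooth vector fields, piecewise continuous in $t\in[0,1]$, with globally defined flows. If $X_t^n\to X_t$ uniformly in $t$, then the time-one maps of $X^n_t$ converge to that of $X_t$.
\item[(F2)] If $X$, $Y$, and $X+Y$ are complete, then $(e^{X/n}e^{Y/n})^n\to e^{X+Y}$.
\item[(F3)] If $\phi$ is a symplectic diffeomorphism and $\f G$ is complete, then $\phi^{-1}e^{t\f G}\phi=e^{t\f{G\circ\phi}}$ for all $t\in\R$.
\end{itemize}

\subsection{Reachable shears}

Fix a system \eqref{eq:mech}. For $T\ge0$, let $\cR_T=\bigcap_{T'>T}\ov{\cA_{T'}}$, with closures taken in $\Diff(T^*M)$. These sets are closed and increase with $T$. They satisfy $\cR_T\cR_{T'}\subset\cR_{T+T'}$ and $\cR_0=\bigcap_{T>0}\cR_T$. In particular, $\cR_0$ is a closed semigroup, and if maps $\Psi_\tau\in\cR_\tau$ converge in $\Diff(T^*M)$ as $\tau\to0$, their limit is in $\cR_0$. Set
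\[
\cK=\{f\in\smooth(M)\mid S_{\lambda f}\in\cR_0\text{ for all }\lambda\in\R\}.
\]

\begin{lemma}\label{lem:K}
The set $\cK$ is a closed vector space containing $1,V_1,\dots,V_m$. Moreover, for $f\in\cK$ and $\tau>0$,
\begin{equation}\label{eq:conj}
e^{\f G}\in\cR_\tau,\qquad\text{where}\quad G=\tau H_0+\tau\,p\cdot\nabla f+\frac\tau2|\nabla f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The map $f\mapsto S_f$ is continuous, sends constants to the identity, and satisfies $S_{f+g}=S_fS_g$. So $\cK$ is a closed vector space containing $1$. The control $u_j=-\lambda/\tau$, with the other components zero, produces in time $\tau$ the time-one map of $\tau H_0-\lambda V_j$. By (F1) this map tends to $S_{\lambda V_j}$ as $\tau\to0$, so $V_j\in\cK$. Finally, $G=\tau H_0\circ S_f$, so $e^{\f G}=S_{-f}e^{\tau\f{H_0}}S_f\in\cR_\tau$ by (F3).
\end{proof}

\subsection{From shears to densities}

\begin{prop}\label{prop:densities}
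Suppose that $\cK=\smooth(M)$. Then every map of the form \eqref{eq:Phi} belongs to $\cR_{2\tau+\tau^2}$, and the Liouville equation is small-time approximately controllable in $L^r(T^*M)$.
\end{prop}

\begin{proof}
By (F2), $F_t=\lim_n\bigl(e^{(t/n)\f{H_0}}S_{tV_0/n}\bigr)^n\in\cR_t$. This gives the first assertion.

Let $\rho_1\in\ov{\cO(\rho_0)}=\cL(\rho_0)$ and $T,\e>0$. Take $\Phi$ as in \eqref{eq:approx}, with $2\tau+\tau^2<T$. Then $\Phi$ is the limit of a sequence $\phi_n\in\cA_T$. If $\rho$ is continuous with compact support, the functions $\rho\circ\phi_n$ converge pointwise to $\rho\circ\Phi$ and have the same $L^r$-norm as their limit. They therefore converge in $L^r$, by the Riesz--Scheff\'e lemma. Composition with $\phi_n$ or $\Phi$ is an isometry of $L^r$, so the convergence extends by density to $\rho=\rho_0$. Thus $\|\rho_0\circ\phi_n-\rho_1\|_{L^r}<2\e$ for large $n$.
\end{proof}

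\section{Proof of Theorem~\ref{thm:euclid}}\label{sec:euclid}

\subsection{Vertical shears in the Euclidean case}

\begin{lemma}\label{lem:KR}
For system \eqref{eq:euclid}, $\cK=\smooth(\R^d)$.
\end{lemma}

\begin{proof}
Let $v\in\R^d$. With $f=v\cdot q/\tau$, the function $G$ in \eqref{eq:conj} is $\tau H_0+v\cdot p$ plus a constant. Letting $\tau\to0$, we see from (F1) that the translation $T_v(q,p)=(q+v,p)$ is in $\cR_0$. Since $T_vS_gT_{-v}=S_{g(\cdot-v)}$, the space $\cK$ is invariant under translations.

As $\cK$ contains $\gamma(q)=e^{-|q|^2/2}$, it contains $e^{|v|^2/2}\gamma(q-v)=\gamma(q)e^{v\cdot q}$ for all $v$. Being a closed vector space, it also contains all $v$-derivatives of this family. Taking them at $v=0$ gives $\gamma P\in\cK$ for every polynomial $P$. For $g\in\smooth(\R^d)$, choose polynomials $P_n\to g/\gamma$ in $\smooth(\R^d)$. Then $\gamma P_n\to g$, so $g\in\cK$.
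\end{proof}

Proposition~\ref{prop:densities} now gives the assertion on densities in Theorem~\ref{thm:euclid}. The assertion on diffeomorphisms is the next proposition.

\subsection{Plane waves and general Hamiltonians}

\begin{prop}
For system \eqref{eq:euclid}, $\DHa(T^*\R^d)\subset\cR_0$.
\end{prop}

\begin{proof}
\underline{First step:} In \eqref{eq:kicks}, take $N=1$ and $a_1=\alpha_1=b_1=\beta_1=v_1=0$. For any $\tau>0$ these formulas define quadratic functions on all of $\R^d$, and the computation in Lemma~\ref{lem:cubes} holds for all $x,y\in\R^d$. So $J(q,p)=(-p,q)$ has the form \eqref{eq:Phi} for every $\tau>0$. By Lemma~\ref{lem:KR} and Proposition~\ref{prop:densities}, both $J$ and $J^{-1}=J^3$ are in $\cR_0$.

\smallskip\noindent
\underline{Second step:} We show that $e^{\f G}\in\cR_0$ for every plane wave $G=c\cos(\xi\cdot q+\eta\cdot p+\vartheta)$. For $\eta=0$ this is Lemma~\ref{lem:KR}. For $\eta\ne0$, the symmetric matrix
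\[
\Sigma=|\eta|^{-2}\bigl(\xi\eta^\top+\eta\xi^\top-(\xi\cdot\eta)I\bigr)
\]
satisfies $\Sigma\eta=\xi$. The map $\phi=J^{-1}S_{q\cdot\Sigma q/2}$ and its inverse are in $\cR_0$, and $\phi(q,p)=(p+\Sigma q,-q)$. Hence $G=g\circ\phi$, where $g=c\cos(\eta\cdot q+\vartheta)$ depends only on $q$. By (F3), $e^{\f G}=\phi^{-1}S_{-g}\phi\in\cR_0$.

\smallskip\noindent
\underline{Third step:} A finite sum of plane waves has a bounded, hence complete, vector field. By (F2) and induction on the number of terms, its time-one map is in $\cR_0$. Every compactly supported smooth $G$ is a limit of such sums in $\smooth(\R^{2d})$: periodize $G$ with a large period and truncate the Fourier series. So $e^{\f G}\in\cR_0$ by (F1).

Finally, let $\Psi$ be the time-one map of a time-dependent Hamiltonian $G_t$, and let $K$ be compact. Multiply $G_t$ by a compactly supported function equal to $1$ near the trajectories that start in $K$, for $0\le t\le1$. This does not change $\Psi$ near $K$. The time-one map of $G_{\lfloor nt\rfloor/n}$ is now a product of $n$ flows of compactly supported autonomous Hamiltonians, so it is in $\cR_0$. By (F1), these maps converge to $\Psi$ on $K$ with all derivatives. Since $K$ is arbitrary and $\cR_0$ is closed, $\Psi\in\cR_0$.
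\end{proof}

\section{Proof of Theorem~\ref{thm:torus}}\label{sec:torus}

By Proposition~\ref{prop:densities}, the following lemma is all that is needed.

\begin{lemma}
For system \eqref{eq:torus}, $\cK=\smooth(\T^d)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $k\in\Z^d$ such that $\cos(k\cdot q+\vartheta)\in\cK$ for all $\vartheta\in\R$. It satisfies $\Lambda=-\Lambda$, and it contains $k_1,\dots,k_d$ by Lemma~\ref{lem:K}. Trigonometric polynomials are dense in $\smooth(\T^d)$, so it suffices to prove that $\Lambda=\Z^d$.

\smallskip\noindent
\underline{First step:} We show that $k+l\in\Lambda$ whenever $k,l\in\Lambda$ and $k\cdot l\ne0$. For $f\in\cK$, apply \eqref{eq:conj} to $\sqrt{2/\tau}\,f$. Then $G=\tau H_0+\sqrt{2\tau}\,p\cdot\nabla f+|\nabla f|^2$, and letting $\tau\to0$ gives $S_{-|\nabla f|^2}\in\cR_0$. For $\lambda,\vartheta\in\R$, the functions
\[
f=\cos(k\cdot q+\vartheta)+\lambda\cos(l\cdot q),\qquad g=\sin(k\cdot q+\vartheta)-\lambda\sin(l\cdot q)
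\]
belong to $\cK$. Hence $\cR_0$ contains the shear associated with
\[
-|\nabla f|^2-|\nabla g|^2=2\lambda(k\cdot l)\cos\bigl((k+l)\cdot q+\vartheta\bigr)-|k|^2-\lambda^2|l|^2 .
\]
Constants do not affect a shear, and $\lambda,\vartheta$ are arbitrary. So $k+l\in\Lambda$.

\smallskip\noindent
\underline{Second step:} Start from $k_d=(1,\dots,1)$ and add $-e_1,\dots,-e_{d-1}$ in turn. Each scalar product involved equals $-1$, so $e_d\in\Lambda$. Starting again from $k_d$ and adding basis vectors one at a time, we find that $\Lambda$ contains every integer vector with positive entries. Any $k\in\Z^d$ is a difference $k'-k''$ of two such vectors. Since $k'\cdot k''>0$, the first step gives $k\in\Lambda$.
\end{proof}

\end{document}
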